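\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
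\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\per}{per}
\title{Non-commutative Gauss Sums and Period Determinants on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $E$ be a connection of rank $n$ on a curve over a field $k\subset\C$, with a Betti structure over a field $M\subset\C$. To each singular point we attach an open subgroup of the loop group of $\GL_n$ and a character sheaf on it. Integrating this character against the exponential of the trace gives a non-commutative Gauss sum. We prove a product formula for the determinant of the periods of $E$ whose factors at the singular points are these Gauss sums. There is no restriction on the rank, the genus, the formal types, or the fields $k$ and $M$. The case of rank one on the projective line is due to Bremer, who predicted a formula of this kind in higher rank.
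\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $F$ be a local field with $q$ elements in its residue field. Bushnell and Fr\"ohlich \cite{BF} showed that the local constant of a supercuspidal representation of $\GL_n(F)$ is, up to a power of $q$, a non-commutative Gauss sum
\[
\sum_x \Lambda^\vee(cx)\,\psi(\tr cx).
\]
Here $\Lambda$ is the inducing representation, $c$ is a suitable matrix, and $x$ runs over the units of a finite quotient of an order in $M_n(F)$. Through the Langlands correspondence and Laumon's product formula \cite{La}, such sums compute the determinant of Frobenius on the cohomology of a curve. This paper proves the corresponding statement for the determinant of periods.

\subsection{Period determinants and $\varepsilon$-factors}
Deligne asked in 1984 whether the period determinant of a connection is a product of local terms. For regular singularities, formulas in terms of the gamma function are due to Anderson \cite{An}, Loeser--Sabbah \cite{LS} and Saito--Terasoma \cite{ST}. Terasoma \cite{Te} treated a class of irregular connections on the line.

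The de Rham $\varepsilon$-lines are constructed in \cite{BBE}. Beilinson \cite{Be} proved that a local factorization of the period exists for every holonomic $\mathcal D$-module on a curve. He also reports on an unpublished approach of Bloch, Deligne and Esnault that uses the Fourier transform. Beilinson's factors are explicit at regular singular points; at an irregular point they differ from those of a regular module by a Fredholm determinant \cite[0.5]{Be}. The group $\GL_n(F)$ and its characters play no part in this description.

Bremer \cite{Br}, following a suggestion of Bloch and Esnault, restored the link with characters in rank one. He defined Gauss sums of character sheaves on $F^\times$, evaluated them, and proved that they satisfy a product formula on $\mathbb P^1$. He also predicted a non-commutative Gauss sum formula in higher rank \cite[1.3]{Br}, and mentioned partial results of his own, which we have not seen. We establish such a formula in general.

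\subsection{Results}
Let $k$ and $M$ be subfields of $\C$, and write $\sim$ for equality in $\cP=\C^\times/k^\times M^\times$. Let $X/k$ be a smooth, projective, geometrically connected curve of genus $g$, and $D$ a finite set of closed points. Let $E$ be a connection of rank $n$ on $V=X\setminus D$, with a Betti structure over $M$. It has a period determinant $\per(V,E)\in\cP$, and the fiber of $\det E$ at a closed point $p\in V$ has a period $[E]_p\in\cP$ (Section \ref{ss:per}).

Let $p\in D$, let $F$ be the local field at $p$, and let $\nu$ be a non-zero one form. We construct an order $\fh\subset M_n(F)$, an element $c\in\GL_n(F)$, and a multivalued character $\chi_E$ of $H=\fh^\times$, extended to the coset $cH$. The Gauss sum is
\[
\tau_p(E,\nu)=\int_\Sigma \chi_E(cx)\exp\bigl(-\Res\tr(cx\nu)\bigr)\,d^\times x .
\]
The integrand is defined on the unit group of a finite dimensional quotient $R$ of $\fh$, and $\Sigma$ is a rapid decay cycle in this group. We put
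\begin{equation}\label{eq:eps}
\varepsilon_p(E,\nu)=\Theta_p\,(2\pi i)^{(a_p-\dim_k R)/2}\,\tau_p(E,\nu),
\qquad a_p=\deg p\cdot(n+\operatorname{irr}_pE).
\end{equation}
The power of $2\pi i$ replaces the power of $q$ above. The constant $\Theta_p$, defined in \eqref{eq:Theta}, is the square root of an element of $k$. It corresponds to a sign in the arithmetic theory, and is $1$ if $n=1$ or $k$ is algebraically closed.

\begin{theorem}\label{thm:A}
The de Rham cohomology of $R^\times$, twisted by the integrand, is one dimensional, and $\tau_p(E,\nu)\neq0$. The factor $\varepsilon_p(E,\nu)$ is independent of all choices and is given by the closed formula \eqref{eq:closed}.
\end{theorem}

For example, suppose that $p$ is rational and that $E\otimes F$ is irreducible, induced from a rank one connection $L$ over $k((u))$, where $t=u^e$. Let $\phi$ be the exponential factor of $L$, with $u\phi'=\ell u^{-r}+\cdots$ and $r\ge1$, and let $\chi_L$ be its character. Then
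\begin{equation}\label{eq:special}
\varepsilon_p(E,-dt/t)\sim(2\pi)^{(e+r)/2}\,i^{\,e+\lfloor (r-1)/2\rfloor}\sqrt e\;\ell^{-(r+1)/2}\,\chi_L(-u\phi'/e).
\end{equation}

For $p\in V$ put $\varepsilon_p(E,\nu)=[E]_p^{\ord_p\nu}$. The main result is the following.

\begin{theorem}[Product Formula]\label{thm:B}
For every non-zero rational one form $\nu$ on $X$,
\[
\per(V,E)\sim(2\pi i)^{n(g-1)}\prod_{p\in X}\varepsilon_p(E,\nu).
\]
\end{theorem}

When $n=1$, the order $\fh$ is the ring of integers, $\dim R=a_p$, and $\varepsilon_p$ is an abelian Gauss sum. With $g=0$ this is the setting of \cite{Br}, where compact supports and the dual normalization are used. In higher rank the singularities may be ramified and need not be semisimple. The singular points, exponents and exponential factors need not be defined over $k$, and the eigenvalues of monodromy need not lie in $M$.

The existence of some factorization is Beilinson's theorem. What is new is that the factors can be taken to be Gauss sums on $\GL_n$. Our proof does not use his theorem. It gives an identity in $\cP$, that is, between isomorphism classes of pairs of lines; we do not single out an isomorphism or compare it with his.

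Several ideas are borrowed. The pair $(H,\chi_E)$ is modelled on Howe's construction \cite{Ho}. It includes a twist analogous to the rectifier of Bushnell and Henniart \cite{BH2}, which we write as a product over roots, following Tam \cite{Ta} and Kaletha \cite{Ka2}. The comparison of Weil indices in Section \ref{ss:eval} is patterned on a formula of Kottwitz (see \cite{Ka1}). For the global argument we multiply by high powers of a rational function, and compare a recursion with an asymptotic formula. For regular singularities this method goes back to \cite{An} and \cite{LS}.

\section{Periods}

\subsection{Notation}
Since $-1\in k$, the square root of a non-zero complex number has a well defined class in $\cP$. An \emph{embedding} $\sigma$ of a finite \'etale $k$-algebra $B$ is a $k$-homomorphism $B\to\C$. Let $\delta(B)\in\cP$ be the square root of the discriminant of $B/k$, so that $\delta(B)^2\sim1$. If $W$ is a free $B$-module of rank $m$, a $B$-basis gives a basis of $W\otimes_k\C=\bigoplus_\sigma W_\sigma$. Its wedge product is $\delta(B)^m$ times a $k$-rational generator of $\det_kW$.

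A \emph{local field} will be a field $K=k_K((u))$ with $k_K/k$ finite. It has integers $\fo_K$, maximal ideal $\fp_K$, and an order function $\ord_K$ on functions and forms. The residue of a form is $\res\in k_K$, and $\Res=\Tr_{k_K/k}\circ\res$. The map $\Res$ is compatible with traces in finite extensions.

\subsection{Betti structures}\label{ss:per}
A \emph{solution} of $E$ is a horizontal section of the dual analytic bundle. A \emph{Betti structure} is an $M$-structure on the local system of solutions for which the Stokes filtrations are defined over $M$.

By \cite[Theorem 0.1]{BE}, integration is a perfect pairing between the de Rham cohomology $H^q(V,E)\otimes_k\C$ and the homology of chains with coefficients in rapidly decaying solutions. The second space is defined over $M$. Let $\per(V,E)$ be the product over $q$ of the determinants of these pairings in rational bases, with exponents $(-1)^{q+1}$. For a finite set $P\subset V$ of closed points, define $\per(V,P;E)$ in the same way from the complex $E(-P)\to E\otimes\Omega^1$ and from chains modulo $P$.

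For $p\in V$ with residue field $k_p$, choose a $k_p$-basis of the fiber of $E$. At each complex point over $p$, take the determinant of its pairing with an $M$-basis of solutions. The product of these determinants is $[E]_p$.

\begin{lemma}\label{lem:exc}
We have $\per(X,\mathcal O)\sim(2\pi i)^{g-1}$, and
\begin{align*}
\per(V,P;E)&\sim\per(V,E)\prod_{p\in P}\delta(k_p)^n[E]_p,\\
\per(V\setminus P,E)&\sim\per(V,E)\prod_{p\in P}(2\pi i)^{n\deg p}\,\delta(k_p)^n[E]_p .
\end{align*}
\end{lemma}
\begin{proof}
The period of $H^2(X)$ is $2\pi i$. Comparing the Pfaffians of the cup product in the two rational structures shows that $\det H^1(X)$ has period $(2\pi i)^g$. The other formulas follow from the exact sequence of the pair $(V,P)$ and from the residue sequence.
\end{proof}

\subsection{Formal connections}\label{ss:formal}
Let $F=k_p((t))$ be the local field at $p\in D$. The Levelt--Turrittin theorem (\cite{Le}, \cite{Ma}) gives
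\begin{equation}\label{eq:LT}
E\otimes F=\bigoplus_jE_j,\qquad \nabla\bv_j=\bv_j\Bigl(d\phi_j+A_j\frac{du_j}{u_j}\Bigr).
\end{equation}
Here $E_j$ is a vector space of dimension $m_j$, with basis the row $\bv_j$, over a finite extension $Z_j=k_j((u_j))$ of $F$ with $u_j^{e_j}\in k_j^\times t$. Moreover $A_j\in M_{m_j}(k_j)$, $\phi_j\in u_j^{-1}k_j[u_j^{-1}]$, $Z_j=F(\phi_j)$, and the $\phi_j$ are pairwise non-conjugate over $F$. No extension of $k$ is needed: the decomposition by exponential factors over $\overline F$ is canonical, so the summand of $\phi$ descends to $F(\phi)$, and a regular connection has a constant matrix in a suitable basis.

The index $j=0$ is reserved for the regular summand, which may be zero; thus $\phi_0=0$, $u_0=t$ and $r_0=0$. We multiply $\bv_0$ by a power of $t$ so that no eigenvalue of $A_0$ is a positive integer. The \emph{regular exponents} at $p$ are the eigenvalues of the matrices $\sigma A_0$, for all embeddings $\sigma$ of $k_p$, with multiplicity. For $j\neq0$ write
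\[
u_j\phi_j'=\ell_ju_j^{-r_j}+\text{higher powers of }u_j,\qquad \ell_j\ne0 .
\]
Then $a_p=\sum_j[k_j:k]\,m_j(e_j+r_j)$.

For each embedding $\sigma$ of $k_j$, the Stokes filtration has a graded piece with exponential factor $\sigma\phi_j$. This is a local system over $M$ on the circle of directions of $u=u_j$. An $M$-basis, evaluated on $\bv_j$, is given by the rows of
\begin{equation}\label{eq:formalsol}
C_{j,\sigma}\,u^{\sigma A_j}\exp(\sigma\phi_j),\qquad C_{j,\sigma}\in\GL_{m_j}(\C),
\end{equation}
and it vanishes on the other summands. By the Hukuhara--Turrittin theorem \cite{Ma} and the rationality of the filtration, these formal solutions are, in a small sector around any given direction, the asymptotic expansions of $M$-rational solutions.

Taking determinants in \eqref{eq:formalsol} gives a Betti structure on the rank one connection $L_j=\det_{Z_j}E_j$ over $Z_j$.

\subsection{Three integrals}
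In each of the following examples, the de Rham cohomology twisted by the integrand is one dimensional and lies in the top degree.

\begin{example}\label{ex:gamma}
On $\Gm$, the integral of $s^\alpha\exp(-s)\,ds/s$ over Hankel's contour, with $0\le\arg s\le2\pi$, is
\[
\Gamma^*(\alpha)=(\exp(2\pi i\alpha)-1)\Gamma(\alpha)=\frac{2\pi i\exp(\pi i\alpha)}{\Gamma(1-\alpha)}.
\]
\end{example}

\begin{example}\label{ex:gauss}
Let $B$ be a non-degenerate symmetric form on a finite dimensional $k$-space $W$. Put
\[
\gamma(W)=(i^{\dim W}\det B)^{-1/2}\in\cP .
\]
The integral of $\exp(-B(z,z)/2)\,dz$, over a real form of $W\otimes\C$ on which $B$ is positive, has class $(2\pi i)^{\dim W/2}\gamma(W)$. Note that $\gamma$ is multiplicative and trivial on hyperbolic spaces. Hence $\gamma(W)\sim\gamma(I^\perp/I)$ for any totally isotropic subspace $I$.
\end{example}

\begin{example}\label{ex:delta}
On $\Gm\times\A^1$ consider $s^\alpha\exp((1-s)w)\,ds\,dw/s$. The operator $\partial_w+1-s$ is injective on $\C[s^{\pm1},w]$, and its cokernel has basis $1,w,w^2,\dots$. On this cokernel $\partial_s+\alpha/s-w$ raises the degree by exactly one. So the cohomology is one dimensional.

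Take the chain $|1-s|=1/2$, $(1-s)w\le0$, and close it by the disc $|1-s|\le1/2$, $w=0$. With the branch $1^\alpha=1$, the integral is $\pm\oint s^{\alpha-1}ds/(s-1)=\pm2\pi i$.
\end{example}

\section{Character Sheaves on $\GL_n(F)$}

We describe a character sheaf by a solution, which is a multivalued homomorphism to $\C^\times$.

\subsection{Rank one}
We recall class field theory in the form of Deligne's symbol \cite{De}. Let $y$ be a nowhere vanishing multivalued function on a punctured disc, with monodromy in $M^\times$, and let $z$ be meromorphic at the center. Put
\[
\langle y,z\rangle=\exp\Bigl(\frac1{2\pi i}\int\log z\,d\log y\Bigr)\,y(o)^{-\ord z}\in\C^\times/M^\times,
\]
where the integral is over a small positive loop based at $o$. The symbol is bimultiplicative and independent of $o$. It is the tame symbol when $y$ is meromorphic.

Let $L$ be a rank one connection with Betti structure over a local field $K$. In a suitable basis its $M$-rational solutions are $y_\sigma=C_\sigma u^{\sigma\alpha}\exp(\sigma\phi)$, with $\phi\in u^{-1}k_K[u^{-1}]$. Write $z\in K^\times$ as $(-u)^{\ord z}z_0z_1$, with $z_0\in k_K^\times$ and $z_1\in1+\fp_K$, and define
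\begin{equation}\label{eq:chiL}
\chi_L(z)=\exp\Res(\log z_1\,d\phi)\prod_\sigma(\sigma z_0)^{\sigma\alpha}\,C_\sigma^{-\ord z}\in\cP .
\end{equation}
This depends on a finite jet of $z$. For convergent $z$, direct integration shows that it equals $\prod_\sigma\langle y_\sigma,\sigma z\rangle$. Hence it is independent of the coordinate. It is also independent of the basis, since a change of basis multiplies it by the norm of a tame symbol.

Clearly $\chi_{L\otimes L'}=\chi_L\chi_{L'}$. If $K/F$ is finite, let $\Nm L$ be the connection over $F$ whose solution is the product of the conjugate solutions of $L$. Cutting the loop in $u$ into loops in $t$ gives
\begin{equation}\label{eq:norm}
\chi_{\Nm L}=\chi_L|_{F^\times}.
\end{equation}
For $\Delta\in K^\times$, the connection with solution $\sqrt\Delta$ has character
\[
(\Delta,z)_K=\Nm_{k_K/k}(\text{tame symbol of $\Delta$ and $z$})^{1/2}.
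\]
This analogue of the Hilbert symbol has square $1$ in $\cP$. By \eqref{eq:norm}, $(\Delta,z)_K=(\Nm_{K/F}\Delta,z)_F$ for $z\in F^\times$.

\begin{lemma}[Reciprocity]\label{lem:rec}
Let $L$ be a rank one connection on $V$ with Betti structure, and $z\in k(X)^\times$. Then $\prod_{p\in X}\chi_{L,p}(z)\sim1$. For $p\in V$ we have $\chi_{L,p}(z)=[L]_p^{-\ord_pz}$.
\end{lemma}
\begin{proof}
The second claim is a case of \eqref{eq:chiL}. For the first, evaluate an $M$-rational solution on a rational section of $L$, obtaining a function $y$. Cut $X(\C)$ along $2g$ standard loops at a base point $o$, and along a loop from $o$ around each point $q$ where $y$ or $z$ is zero or singular. Integrate $\log z\,d\log y/2\pi i$ around the resulting polygon and exponentiate.

Across a standard loop $\log z$ jumps by an element of $2\pi i\mathbb Z$, so its two sides contribute a power of a monodromy of $y$. This lies in $M^\times$. Up to a common orientation, the loop around $q$ contributes $\langle y,z\rangle_q\,y(o)^{\ord_qz}$. Since $\sum_q\ord_qz=0$, the product of the symbols lies in $M^\times$.
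\end{proof}

\subsection{Weil indices}
Fix a non-zero form $\nu$ on $F$, and use its pullback on each finite extension $K$. Let $(W,q)$ be a non-degenerate quadratic space over $K$. Then $\Res(q\nu)$ is a quadratic form over $k$. Following Weil \cite{We}, choose a lattice $\Lambda$ with $\Lambda^\perp\subset\Lambda$ and put
\[
\gamma(W,q)=\gamma(\Lambda/\Lambda^\perp).
\]
By Example \ref{ex:gauss}, this is unchanged when $\Lambda$ is enlarged, so it is well defined. It is multiplicative, trivial on hyperbolic spaces, and unchanged when $q$ is replaced by $\Tr_{K/F}q$.

Write $\gamma_K(z)=\gamma(K,zx^2)$. The off-diagonal matrices form a hyperbolic space, so
\begin{equation}\label{eq:matrix}
\gamma(M_m(K),\,z\tr x^2)\sim\gamma_K(z)^m .
\end{equation}
Suppose $z\nu=(\ell u^{-r}+\cdots)\,du/u$ with $r\ge0$. For $\Lambda=\fo_K$, the form on $\fo_K/\fp_K^{r+1}$ is anti-triangular with $\ell$ on the antidiagonal. Therefore
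\begin{equation}\label{eq:gammaK}
\gamma_K(z)\sim\delta(k_K)^{r+1}\prod_\sigma i^{\lfloor(r+1)/2\rfloor}(i\,\sigma\ell)^{-(r+1)/2}.
\end{equation}

\begin{lemma}\label{lem:normform}
Let $K'=K(\sqrt\Delta)$ be a quadratic field extension, and put $\gamma'(z)=\gamma(K',z\Nm_{K'/K})$ for $z\in K^\times$. Then $\gamma'(z)\sim(\Delta,z)_K\,\gamma'(1)$.
\begin{enumerate}
\item If $K'/K$ is unramified, take $\Delta\in k_K$ and put $\delta=\Nm_{k_K/k}(\Delta)^{1/2}$. Then $\gamma'(z)\sim\delta^{\ord_K(z\nu)}$.
\item If $K'/K$ is ramified, then $\gamma'(z)^2\sim(\Delta,-1)_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1) there is a self-dual lattice if $\ord(z\nu)$ is even. Otherwise we can take $\Lambda/\Lambda^\perp$ to be the transfer to $k$ of a multiple of $x^2-\Delta y^2$ over $k_K$, and this has index $\delta$. Also $(\Delta,z)_K=\delta^{\ord z}$.

In case (2) take $\Delta$ to be a uniformizer. Choose $x\in K'$ so that $z\Nm(x)\nu$ has a simple pole, with residue $\ell$. For $\Lambda=x\fo_{K'}$ the quotient $\Lambda/\Lambda^\perp$ is $k_K$ with the form $\Tr(\ell y^2)$. So $\gamma'(z)\sim\delta(k_K)\prod_\sigma(i\,\sigma\ell)^{-1/2}$, whose square is $i^{[k_K:k]}\sim(\Delta,-1)_K$. Multiplying $z$ by a unit $z'$ multiplies $\gamma'(z)$ by $(\Delta,z')_K$. Multiplying $z$ by the norm $-\Delta$ changes neither $\gamma'(z)$ nor $(\Delta,z)_K$. These elements generate $K^\times$.
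\end{proof}

\subsection{The order of a formal connection}
Keep the notation of \eqref{eq:LT}. Let $S_j=\prod Z_j[T]/(P)$, where $P$ runs, with multiplicity, over the irreducible factors over $k_j$ of the characteristic polynomial of $A_j$. This is an unramified $Z_j$-algebra of degree $m_j$. Put
\[
Z=\prod_jZ_j\ \subset\ S=\prod_jS_j\ \subset\ \fg=\End_F(S)\cong M_n(F),
\]
omitting $j=0$ if $m_0=0$. Let $\bar S\subset S$ be the product of the residue fields, and write $\bar S=\bar S_0\times\bar S_+$, where $\bar S_0\subset S_0$. Let $\alpha\in\bar S$ be the class of $T$, and $\phi=(\phi_j)\in Z$. Define a one form $\beta$ on $Z$, an element $c\in Z^\times$, and a functional $\lambda:\fg\to k$ by
\[
\beta_0=\frac{dt}t,\quad \beta_j=d\phi_j\ \ (j\neq0),\qquad c=\beta/\nu,\qquad\lambda(x)=\Res\tr(cx\nu).
\]

The idempotents of $S\otimes_F\overline F$ are indexed by the $n$ homomorphisms $a:S\to\overline F$ over $F$; we write $s_a$ for $a(s)$. In this basis $\fg$ is the algebra of Galois equivariant matrices $(x_{ab})$, and $S$ is its diagonal. Normalize the valuation of $\overline F$ by $\val t=1$, and put
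\[
\rho_a=\max(0,-\val\phi_a),\qquad\rho_{ab}=\max(0,-\val(\phi_a-\phi_b)).
\]

\begin{definition}
Let $\fh$ be the set of $x\in\fg$ with $\val x_{aa}\ge0$ for all $a$, and $\val x_{ab}>\rho_{ab}/2$ for all $a\neq b$. Let $\fj\subset\fh$ be the subset on which $\val x_{aa}>0$ for all $a$.
\end{definition}

\begin{lemma}
The lattice $\fh$ is a subring, $\fj$ is a topologically nilpotent ideal, and $\fh=\bar S\oplus\fj$. For $x,y\in\fh$ we have $\lambda(xy)=\lambda(yx)$.
\end{lemma}
\begin{proof}
The first claims follow from the ultrametric inequality for the $\rho_{ab}$, and from the fact that all entries of an element of $\fj$ have positive valuation. Next,
\begin{equation}\label{eq:form}
\lambda(xy)=\Res\sum_{a,b}\beta_a\,x_{ab}\,y_{ba}.
\end{equation}
After division by $dt/t$, the form $\beta_a$ has valuation $-\rho_a$, and $\beta_a-\beta_b$ has valuation at least $-\rho_{ab}$. For $a\neq b$ we have $\val(x_{ab}y_{ba})>\rho_{ab}$. So $\sum(\beta_a-\beta_b)x_{ab}y_{ba}$ has no residue.
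\end{proof}

Thus $H=\fh^\times=\bar S^\times\ltimes(1+\fj)$ is an open subgroup of $\GL_n(F)$. We regard it as a pro-algebraic group over $k$.

\subsection{The rectifier}
Let $\omega$ be a Galois orbit of unordered pairs $\{a,b\}$ with $a\ne b$. Let $K\subset K'$ be the fields of definition of $\{a,b\}$ and of $(a,b)$. We call $\omega$ \emph{split} if $K'=K$. Otherwise $K'=K(\sqrt{\Delta})$ is a quadratic extension, $\rho_a=\rho_b$, and we call $\omega$ \emph{ramified} or \emph{unramified} according to $K'/K$. Write $\gamma_\omega(z)$ and $\delta_\omega$ for the quantities $\gamma'(z)$ and $\delta$ of Lemma \ref{lem:normform}.

For non-split $\omega$ with $\phi_a\neq\phi_b$, we extend $(\Delta,\cdot)_K$ to a character $\mu_\omega:K'^\times\to\cP$ that is trivial on $1+\fp_{K'}$.
\begin{itemize}
\item If $\omega$ is unramified, put $\mu_\omega(z)=\delta_\omega^{\ord z}$.
\item If $\omega$ is ramified, then $c_-=(c_a-c_b)/2$ is non-zero and anti-invariant, so it has odd order in $K'$. Put $\mu_\omega(c_-)=\gamma_\omega(2)$.
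\end{itemize}
The second rule is consistent, because $(\Delta,c_-^2)_K=(\Delta,\Delta)_K=(\Delta,-1)_K\sim\gamma_\omega(2)^2$. It does not depend on $\nu$: replacing $\nu$ by $z\nu$ divides $c_-$ by $z$ and multiplies $\gamma_\omega(2)$ by $(\Delta,z)_K$.

For $s\in S^\times$ put $\mu(s)=\prod_\omega\mu_\omega(s_a)$. On $\bar S^\times$ this is the square root of an algebraic character, namely the product of the norms of $s_a$ from $k_K$ to $k$ over the ramified $\omega$. In particular it is trivial on $\bar S_0^\times$. We also put
\begin{equation}\label{eq:Theta}
\Theta_p=\prod_{\omega\text{ unramified},\ \rho_{ab}=\rho_a}\delta_\omega^{\ord_{K'}\beta_a},
\end{equation}
where pairs with $\phi_a=\phi_b=0$ are included. This is the analogue of the sign in the relation $\tr\Lambda=-\chi$ for an unramified torus of $\GL_2$ \cite[\S19]{BH1}.

\begin{definition}
For $s\in\bar S^\times$ and $y\in\fj$, put
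\[
\chi_E(s(1+y))=\mu(s)\prod_\sigma(\sigma s)^{\sigma\alpha}\cdot\exp\lambda(\log(1+y)),
\]
where $\sigma$ runs over the embeddings of $\bar S$. For $z\in Z^\times$ and $x\in H$, put
\[
\chi_E(z)=\mu(z)\prod_j\chi_{L_j}(z_j),\qquad\chi_E(zx)=\chi_E(z)\chi_E(x).
\]
\end{definition}

Since $\lambda$ kills commutators, the Campbell--Hausdorff formula shows that $\chi_E$ is a multivalued character of $H$. So $d\log\chi_E$ is a closed invariant form, and it is defined over $k$. The two formulas agree on $Z^\times\cap H$, by \eqref{eq:chiL}.

\begin{proposition}\label{prop:central}
For $z\in F^\times$ we have $\chi_E(z)\sim\chi_{\det E}(z)$.
\end{proposition}
\begin{proof}
Let $\Delta_j$ be the discriminant of the minimal polynomial of $\phi_j$ over $F$. Evaluate the solutions \eqref{eq:formalsol} on the $F$-basis $\phi_j^l\bv_j$, $0\le l<[Z_j:F]$. By Vandermonde's formula, the determinant is the product over $j$ of the solution of $\Nm L_j$ and $\Delta_j^{m_j/2}$. In view of \eqref{eq:norm}, we must show that $\mu(z)=(\prod_j\Delta_j^{m_j},z)_F$.

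For each $\omega$ with $\phi_a\ne\phi_b$ we may take $\Delta=(\phi_a-\phi_b)^2$; this is a square in $K$ when $\omega$ is split. Hence $\mu(z)=(\Delta',z)_F$, where $\Delta'$ is the product of $(\phi_a-\phi_b)^2$ over all such unordered pairs. Now $\Delta'$ is $\prod_j\Delta_j^{m_j^2}$ times even powers of resultants, and $m_j^2\equiv m_j\pmod 2$.
\end{proof}

\section{Gauss Sums on $M_n(F)$}

\subsection{Gauss sums}
Let $\fa=\{x\in\fh:\lambda(x\fh)=0\}$. This is an open two-sided ideal. The quotient $R=\fh/\fa$ is a finite dimensional $k$-algebra on which $\lambda(xy)$ is a non-degenerate symmetric form.

\begin{lemma}\label{lem:R}
We have $\fa\subset\fj$ and $R=\bar S_0\times R_+$, where $R_+=\bar S_+\oplus J$ and $J=\fj/\fa$. The orthogonal $J^\perp$ of $J$ in $R_+$ is an ideal contained in $J$, and it annihilates $J$ on both sides.
\end{lemma}
\begin{proof}
Consider the diagonal elements $(s_ju_j^{r_j})_j$ with $s\in\bar S$. By \eqref{eq:form} they are orthogonal to $\fj$ and pair perfectly with $\bar S$. So $\fa\subset\fj$.

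If $\phi_a=0$, then $\rho_a=0$ and $\rho_{ab}=\rho_b$. By \eqref{eq:form}, the entries of an element of $\fj$ in such rows and columns then pair trivially with $\fh$. This gives the product decomposition.

The diagonal elements above with $s\in\bar S_+$ lie in $\fj$, and they span $J^\perp$ by a count of dimensions. The last assertions hold because $J$ is an ideal and the form is symmetric and non-degenerate.
\end{proof}

It follows that $\chi_E$ and $\lambda$ descend to the algebraic group $R^\times$. Let $d^\times x$ be a left invariant volume form on it, defined over $k$.

\begin{proposition}\label{prop:split}
Over $\C$, the variety $R^\times$ with the form $\chi_E(x)\exp(-\lambda(x))\,d^\times x$ is, up to a constant factor, a product of Examples \ref{ex:gamma}, \ref{ex:gauss} and \ref{ex:delta}. Its twisted de Rham cohomology is therefore one dimensional. If $\Sigma$ is the product of the cycles in these examples, with the branches given there, then
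\[
\int_\Sigma\chi_E(x)\exp(-\lambda(x))\,d^\times x\ \sim\ \delta(\bar S_0)\prod_\alpha\Gamma^*(\alpha)\cdot(2\pi i)^{\dim R_+/2}\,\gamma(R_+),
\]
where $\alpha$ runs over the regular exponents.
\end{proposition}
\begin{proof}
On $\bar S_0^\times$ use the coordinates $s_\sigma=\sigma s$. Here $\lambda=\sum s_\sigma$, and the rational volume form is $\delta(\bar S_0)\prod ds_\sigma/s_\sigma$. This gives the gamma factors.

On $R_+^\times$ write $x=s(1+y)$, so that $d^\times x=d^\times s\,dy$. Let $w\in\bar S_+^\vee$ be the functional $s'\mapsto\lambda(s'y)$. Since $\lambda$ vanishes on $\bar S_+$, the exponent in the integrand is
\[
\lambda(\log(1+y))-\lambda(x)=w(1-s)-\lambda\bigl(y-\log(1+y)\bigr).
\]
Let $\zeta(T)=T-T^2/3+\cdots\in\Q[[T]]$ be the series with $\zeta^2/2=T-\log(1+T)$, and let $z$ be the class of $\zeta(y)$ in $J/J^\perp$. The exponent becomes $w(1-s)-\lambda(z^2)/2$.

The map $y\mapsto(w,\,y\bmod J^\perp)$ is a linear isomorphism, by Lemma \ref{lem:R}. On the nilpotent algebra $J/J^\perp$, the series $\zeta$ defines a polynomial automorphism whose differential is unipotent. So $(s,w,z)$ are coordinates over $k$, and
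\[
d^\times x=\prod_\sigma\frac{ds_\sigma\,dw_\sigma}{s_\sigma}\cdot dz
\]
up to $k^\times$. No discriminant occurs here, because $s$ and $w$ lie in dual spaces. The rest of the integrand is a product of powers of the $s_\sigma$.

We obtain $\dim\bar S_+$ copies of Example \ref{ex:delta} and the Gaussian on $J/J^\perp$. Finally, $\dim R_+=2\dim\bar S_++\dim J/J^\perp$ and $\gamma(J/J^\perp)\sim\gamma(R_+)$. The claim about cohomology is the K\"unneth formula.
\end{proof}

\begin{definition}
The \emph{Gauss sum} of $E$ at $p$ is
\[
\tau_p(E,\nu)=\int_\Sigma\chi_E(cx)\exp\bigl(-\Res\tr(cx\nu)\bigr)\,d^\times x\in\cP,
\]
and $\varepsilon_p(E,\nu)$ is defined by \eqref{eq:eps}.
\end{definition}

The integral is non-zero, since no regular exponent is a positive integer. By Hien's duality theorem \cite{Hi}, $\Sigma$ therefore spans the rapid decay homology. If $M$ contains the numbers $\exp(2\pi i\,\sigma\alpha)$, the character sheaf has a Betti structure over $M$, and $\tau_p$ is simply the period of the cohomology line, as in \cite{Br}. For other $M$, the cycle $\Sigma$ supplies the rational structure.

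Only $c$ depends on $\nu$. So Proposition \ref{prop:central} gives
\begin{equation}\label{eq:nu}
\varepsilon_p(E,z\nu)\sim\chi_{\det E,p}(z)^{-1}\,\varepsilon_p(E,\nu),\qquad z\in F^\times .
\end{equation}
By Lemma \ref{lem:rec}, this also holds for $p\in V$.

\subsection{A vanishing lemma}
As in the arithmetic case, the coset $cH$ is forced on us. The next lemma is not needed for the product formula. Let $\fh^\perp$ be the orthogonal of $\fh$ for $\Res\tr(xy\nu)$.

\begin{lemma}
Suppose that no regular exponent is an integer. Let $c'\in\fg$, put $\psi(x)=\Res\tr(c'x\nu)$, and let $\mathfrak b\subset\fa$ be an open ideal of $\fh$ killed by $\psi$. If $c'\notin cH+\fh^\perp$, the de Rham cohomology of $(\fh/\mathfrak b)^\times$ twisted by $\chi_E\exp(-\psi)$ is zero.
\end{lemma}
\begin{proof}
We work over $\C$, and split off a factor with no cohomology. If $\psi(\fa)\neq0$, then translation along a suitable line in $\fa/\mathfrak b$ fixes $\chi_E$ and moves $\psi$. This splits off $(\A^1,\exp w)$.

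Otherwise we may work on $R^\times$, and $\psi(x)=\lambda(hx)$ for some $h\in R$. By hypothesis $h$ is not a unit, so its image $\bar h\in\bar S$ is killed by some embedding $\sigma$. If $\sigma$ belongs to $\bar S_0$, we split off $(\Gm,s^{\sigma\alpha})$.

If $\sigma$ belongs to $\bar S_+$, choose $\xi\in J^\perp\otimes\C$ with $\lambda(s\xi)=\sigma s$ for all $s\in\bar S_+$. Translating $y$ by $w\xi$ changes $\lambda(\log(1+y))-\lambda(hs(1+y))$ by $w\lambda((1-\bar hs)\xi)=w$. Again $(\A^1,\exp w)$ splits off.
\end{proof}

\subsection{Evaluation}\label{ss:eval}
Together with Proposition \ref{prop:split}, the following proves Theorem \ref{thm:A}.

\begin{theorem}\label{thm:closed}
With $\alpha$ running over the regular exponents,
\begin{multline}\label{eq:closed}
\varepsilon_p(E,\nu)\sim\delta(k_p)^{m_0}\prod_\alpha\Gamma^*(\alpha)\cdot\prod_j\chi_{L_j}(c_j)\\
\times\prod_{j\neq0}\left((2\pi i)^{[k_j:k](e_j+r_j)/2}\;\frac{\gamma_F(1)^{[Z_j:F]}\,\gamma_{Z_j}(c_j)}{\gamma_{Z_j}(1)}\right)^{m_j}.
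\end{multline}
This class does not depend on $t$ or on the bases $\bv_j$.
\end{theorem}
\begin{proof}
The matrices supported on the pairs with $\phi_a=\phi_b$ form the algebra $\End_Z(S)=\prod_j\fl_j$, where $\fl_j\cong M_{m_j}(Z_j)$. Let $\fg_\omega$ be the space of matrices supported on $\omega$. Then
\[
\fg=\bigoplus_j\fl_j\ \oplus\bigoplus_{\omega:\ \phi_a\ne\phi_b}\fg_\omega .
\]
This decomposition is compatible with $\fh$, and is orthogonal for $\tr(xy)$ and for $\tr(cxy)$. Let $R_j$ and $R_\omega$ be the resulting summands of $R$.

For $j\neq0$, consider the lattice $\fh\cap\fl_j$ with the form $\tr(cx^2)$. The entries of an element of its orthogonal have valuation at least $\rho_a>0$. So the lattice contains its orthogonal, and \eqref{eq:matrix} gives
\begin{equation}\label{eq:Rj}
\gamma(R_j)\sim\gamma_{Z_j}(c_j)^{m_j}.
\end{equation}

Now let $\phi_a\neq\phi_b$, and let $\Theta_\omega$ be the factor of $\omega$ in \eqref{eq:Theta}. Factors that have not been defined are understood to be $1$. We claim that
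\begin{equation}\label{eq:root}
\mu_\omega(c_a)\,\Theta_\omega\,\gamma(R_\omega)\sim\gamma(\fg_\omega,\tr x^2).
\end{equation}
If $\omega$ is split, the orbits of $(a,b)$ and $(b,a)$ give complementary isotropic subspaces of $R_\omega$ and of $\fg_\omega$. Both sides are then $1$.

Otherwise $x\mapsto x_{ab}$ identifies $\fg_\omega$ with $K'$, and $x_{ba}$ is the conjugate of $x_{ab}$. Put $c_+=(c_a+c_b)/2\in K$. Then
\[
\tr x^2=\Tr_{K/F}(2\Nm x_{ab}),\qquad\tr cx^2=\Tr_{K/F}(2c_+\Nm x_{ab}).
\]
So the right side of \eqref{eq:root} is $\gamma_\omega(2)$. There are two cases.

\emph{Case $\rho_{ab}<\rho_a$.} Here $\Theta_\omega=1$ and $c_a/c_+\in1+\fp_{K'}$, so $\mu_\omega(c_a)=(\Delta,c_+)_K$. The lattice $\Lambda=\fh\cap\fg_\omega$ contains its orthogonal. Indeed, let $\epsilon>0$ generate the value group of $K'$. If $x\notin\Lambda$, there is $y\in\Lambda$ with
\[
\val x+\val y\le\rho_{ab}/2+(\rho_{ab}/2+\epsilon)\le\rho_a,
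\]
and then $x$ pairs non-trivially with $y\fo_{K'}$. Hence $\gamma(R_\omega)=\gamma_\omega(2c_+)\sim(\Delta,c_+)_K\gamma_\omega(2)$ by Lemma \ref{lem:normform}, and \eqref{eq:root} follows.

\emph{Case $\rho_{ab}=\rho_a$.} Here $R_\omega=0$, by \eqref{eq:form}. If $\omega$ is unramified, the left side of \eqref{eq:root} is $\delta_\omega^{\ord c_a+\ord\beta_a}\sim\delta_\omega^{\ord\nu}\sim\gamma_\omega(2)$. If $\omega$ is ramified, $c_a$ has the same odd order as $c_-$, while $c_+$ is zero or has even order. So $c_a/c_-\in1+\fp_{K'}$ and $\mu_\omega(c_a)=\gamma_\omega(2)$. This proves \eqref{eq:root}.

By \eqref{eq:matrix}, the product of the right sides of \eqref{eq:root} is
\[
\frac{\gamma(\fg,\tr x^2)}{\prod_j\gamma(\fl_j,\tr x^2)}\sim\prod_{j\neq0}\left(\frac{\gamma_F(1)^{[Z_j:F]}}{\gamma_{Z_j}(1)}\right)^{m_j}.
\]
The remaining factors of $\Theta_p$ come from pairs with $\phi_a=\phi_b=0$. For these we may take $\Delta=(s_a-s_b)^2$, where $s$ generates $\bar S_0$ over $k_p$. Their product is therefore the square root of the norm to $k$ of the discriminant of $\bar S_0/k_p$, which is $\delta(k_p)^{m_0}/\delta(\bar S_0)$. Also
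\[
a_p-\dim R=\sum_{j\ne0}[k_j:k]\,m_j(e_j+r_j)-\dim R_+ .
\]
Inserting these facts and \eqref{eq:Rj} into Proposition \ref{prop:split} gives \eqref{eq:closed}.

The fields $Z_j$ and the connections $L_j$ are canonical. Another choice of $t$ changes $\beta_j$ by a regular form, hence $c_j$ by a factor in $1+\fp^{r_j+1}$. This affects neither $\chi_{L_j}(c_j)$ nor $\gamma_{Z_j}(c_j)$. Another choice of $\bv_0$ shifts Galois orbits of regular exponents by integers, which multiplies $\prod\Gamma^*(\alpha)$ by an element of $k^\times$.
\end{proof}

We will need the case $\nu=-dt/t$. Then $c_0=-1$ and $\chi_{L_0}(c_0)\sim\prod_\alpha\exp(-\pi i\alpha)$. By \eqref{eq:gammaK},
\[
\gamma_F(1)\sim\delta(k_p)\,i^{\deg p/2},\qquad\gamma_{Z_j}(1)\sim\delta(k_j)\,(i/e_j)^{[k_j:k]/2},
\]
and $\gamma_{Z_j}(c_j)$ is given by \eqref{eq:gammaK} with $(r,\ell)=(r_j,\ell_j)$. Substituting, we find
\begin{equation}\label{eq:epseta}
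\varepsilon_p(E,-dt/t)\sim\bigl((2\pi i)^{\deg p}\,\delta(k_p)\bigr)^n\,\eta_p,
\end{equation}
where
\begin{multline}\label{eq:eta}
\eta_p=\prod_\alpha\Gamma(1-\alpha)^{-1}\prod_{j\neq0}\chi_{L_j}(-u_j\phi_j'/e_j)\\
\times\prod_{j\neq0}\Bigl(\delta(k_j)^{r_j}\prod_\sigma(2\pi)^{(r_j-e_j)/2}\,e_j^{1/2}\,i^{\lfloor(r_j-1)/2\rfloor}\,(\sigma\ell_j)^{-(r_j+1)/2}\Bigr)^{m_j}.
\end{multline}
Formula \eqref{eq:special} is a special case.

\section{Product Formula}

\subsection{A recursion for the de Rham line}
Choose a reduced divisor $P_\infty\supset D$ over $k$, of degree at least $2g+2$. Sections of $\mathcal O(P_\infty)$ realize every $2$-jet at every point. So a general section $f$, defined over $k$, has polar divisor $P_\infty$ and a reduced divisor of zeros $P_0$, and the divisor of zeros $Y$ of $df$ is reduced. Put
\[
\nu_0=df/f,\qquad\operatorname{div}\nu_0=Y-P_0-P_\infty,\qquad U=X\setminus P_\infty .
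\]
At the points of $P_\infty$ we take $t=1/f$, so that $\nu_0=-dt/t$. At the points of $P_\infty\setminus D$ we take $\bv_0$ horizontal, so that the regular exponents are zero. The relative de Rham cohomology of $(U,P_0)$ with coefficients in $E$ lies in degree one; call it $\cH$.

Fix a large integer $N_0$. Let $\cE\subset\cE'$ be the bundles on $X$ that restrict to $E(N_0P_0)$ on $U$, and whose completions at $p\in P_\infty$ are
\[
\bigoplus_j\bv_j\,\fo_{Z_j}^{m_j}\qquad\text{and}\qquad\bigoplus_j\bv_j\,u_j^{-r_j}\fo_{Z_j}^{m_j}.
\]
Put $\cF=\cE'\otimes\Omega^1(P_0+P_\infty)$. Both $\nabla$ and $\nu_0$ map $\cE$ to $\cF$, and $\cF/\nu_0\cE$ is supported on $Y\cup D$. Let $Q$ be its space of sections. We take $N_0$ so large that $H^1(X,\cE(-P_0))=0$. Then $Q=H^0(\cF)/\nu_0H^0(\cE)$. Fix generators $\xi_0$ of $\det_kH^0(\cE)$ and $\xi_1$ of $\det_kH^0(\cF)$. They determine a generator $\xi$ of $\det_kQ$.

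\begin{lemma}\label{lem:recursion}
For large integers $N$ the sequence
\[
0\to f^NH^0(\cE)\xrightarrow{\ \nabla\ }f^NH^0(\cF)\to\cH\to0
\]
is exact. Let $\theta_N\in\det_k\cH$ be the generator determined by $f^N\xi_0$ and $f^N\xi_1$.
\begin{enumerate}
\item Let $w_1,w_2,\dots\in H^0(\cF)\otimes\C$ lift a basis of $Q\otimes\C$ with wedge product $\vartheta\xi$. Then $\bigwedge_lf^Nw_l=\pm\vartheta\,\Xi(N)\,\theta_N$ for a monic polynomial $\Xi$.
\item There is $\kappa\in k^\times$, independent of $N$, such that
\[
\theta_{N+1}=\kappa\,\frac{G(N+1)}{G(N)}\,\theta_N,\qquad G(N)=\frac{\Gamma(N-N_0)^{n\deg f}}{\prod_\alpha\Gamma(N+1-\alpha)},
\]
where $\alpha$ runs over the regular exponents at all points of $P_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cK_N$ be the complex $\nabla:f^N\cE\to f^N\cF$, and let $\cK'_N=\cK_N(-P_0)=\cK_{N+1}(-P_\infty)$. The quotient $\cK_N/\cK'_N$ is supported on $P_0$, and its differential is $(N-N_0)\nu_0$. The quotient $\cK_{N+1}/\cK'_N$ is supported on $P_\infty$. On the regular summand its differential is $(A_0-N-1)\,dt/t$. On the other summands it is triangular with respect to the powers of $u_j$, and the diagonal entries $\ell_j$ do not depend on $N$.

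So, in bases obtained from fixed ones by multiplication by $f^N$, the two differentials have determinants that are constant multiples of
\[
(N-N_0)^{n\deg f}\qquad\text{and}\qquad\prod_\alpha(N+1-\alpha).
\]
The same calculation shows that, for large $N$, the cohomology of $\cK_N$ is unchanged when we allow higher poles along $P_\infty$, or lower the order of vanishing along $P_0$ to one. Hence $\cK_N$ computes the cohomology of $(U,P_0)$. Since $H^1(\cE)=H^1(\cF)=0$, the sequence is exact.

Assertion (1) follows from $\nabla(f^Nv)=f^N(N\nu_0v+\nabla v)$. For (2), fixed bases of $H^0(\cE(-P_0))$ and $H^0(\cF(-P_0))$ define a generator $\theta'_N$ of $\det\cH$ through $\cK'_N$. Multiplicativity of determinants shows that $(N-N_0)^{n\deg f}\theta_N$ and $\prod_\alpha(N+1-\alpha)\,\theta_{N+1}$ are both multiples of $\theta'_N$ by elements of $k^\times$ independent of $N$.
\end{proof}

\subsection{Asymptotics of the periods}
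Let $\phi\in u^{-1}\C[u^{-1}]$, and write $B(u)=u\phi'=\ell u^{-r}+\cdots$ with $r\geq1$. There are $r$ rays on which $\ell u^{-r}>0$, and $\exp\phi$ decays rapidly along each. Fix one, and a point $u_*$ on it. For large real $z$, let $u_z$ be the root of $B(u)=z$ whose argument tends to that of the ray. For $h$ holomorphic and of moderate growth on a sector containing $(0,u_*]$, put
\[
I_z(h)=\Bigl(\frac{2\pi}{rz}\Bigr)^{-1/2}\exp(-\phi(u_z))\,u_z^{z}\int_0^{u_*}h(u)\exp(\phi(u))\,u^{-z}\,\frac{du}u .
\]

\begin{lemma}\label{lem:laplace}
As $z\to\infty$, we have $u_z^{-A}I_z(u^A)\to1$ for every constant matrix $A$. If $h=O(|u|^q)$, then $I_z(h)=O(|u_z|^q)$.
\end{lemma}
\begin{proof}
Move the contour to the ray through $u_z$, followed by an arc of radius $|u_*|$. The integral over the arc grows at most exponentially in $z$. It is negligible, since
\begin{equation}\label{eq:size}
|\exp(\phi(u_z))\,u_z^{-z}|=\exp\bigl(r^{-1}z\log z+O(z)\bigr).
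\end{equation}
On the ray put $u=u_z\exp x$, with $x$ real. The leading term of $B(u_z)$ is $z(1+o(1))$, and the other terms are $o(z)$. Also $|\exp(-lx)-1|\le|\exp(-rx)-1|$ for $1\le l\le r$. Hence, uniformly in $x$,
\[
B(u)-z=z\,(\exp(-rx)-1)(1+o(1)).
\]
Integrating from $0$ to $x$ gives, again uniformly,
\[
\phi(u)-\phi(u_z)-zx=-zW(x)(1+o(1)),\qquad W(x)=x+\frac{\exp(-rx)-1}r .
\]
Now $W(x)=rx^2/2+O(x^3)$ near $0$, and $W(x)$ is bounded below by a positive multiple of $\min(x^2,|x|)$. The amplitudes $\exp(xA)$ and $\exp(qx)$ grow at most exponentially. Both claims follow by substituting $x=x'/\sqrt z$ and using dominated convergence.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $u_1,\dots,u_r$ be the roots of $B(u)=z$, and put
\[
\Phi=\res_{u=0}\bigl(\log(B/\ell u^{-r})\,d\phi\bigr).
\]
Then $\prod_lu_l=(-1)^{r-1}\ell/z$ and $\sum_l\phi(u_l)=\Phi-z$. As $z\to\infty$,
\[
\det(u_l^{-a})_{1\le l,a\le r}=\pm\, i^{\lfloor(r-1)/2\rfloor}\,r^{r/2}\,(z/\ell)^{(r+1)/2}\,(1+o(1)).
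\]
\end{lemma}
\begin{proof}
The first formula is read off from the polynomial $u^r(z-B)$. The residue theorem for $\phi\,d\log(B-z)$, followed by integration by parts, gives
\[
\sum_l\phi(u_l)=\Phi+\res_{u=0}\bigl(\log(1-z/B)\,B\,du/u\bigr)=\Phi-z .
\]
Finally, $u_l^{-1}$ is asymptotic to $\zeta^l(z/\ell)^{1/r}$, with $\zeta$ a primitive $r$th root of unity. The square of the matrix $(\zeta^{la})$ is $r$ times the matrix of the permutation $a\mapsto-a$ of $\mathbb Z/r$, whose sign is $(-1)^{\lfloor(r-1)/2\rfloor}$.
\end{proof}

\begin{proposition}\label{prop:asym}
There is a constant $\Upsilon$, depending only on $X$ and $f$, such that
\[
\per(U,P_0;E)\sim\Upsilon^n\prod_{p\in Y}[E]_p\prod_{p\in D}\eta_p .
\]
\end{proposition}
\begin{proof}
Write $x_N\approx y_N$ if $x_N/y_N$ is asymptotic to $\pm\kappa_1^NN^{\kappa_2}$, for some complex constants $\kappa_1\neq0$ and $\kappa_2$. If $\kappa_1^NN^{\kappa_2}$ has a non-zero limit, then $\kappa_1=1$ and $\kappa_2=0$. So two constants related by $\approx$ agree up to sign.

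\emph{Forms.} At each $p\in Y$ choose a local basis $\bv$ of $E$ and a coordinate $x$, over $k$. A basis of $Q\otimes\C$ consists of the entries of $\bv\,dx$ at the complex points of $Y$, together with the $\sigma$-components of the entries of
\[
u_j^{-a}\,\bv_j\,du_j/u_j\qquad(p\in D,\ j\neq0,\ 1\le a\le r_j).
\]
Its wedge product is $\vartheta\xi$, where
\[
\vartheta\sim\prod_{p\in Y}\delta(k_p)^n\prod_{p\in D}\prod_{j\neq0}\delta(k_j)^{r_jm_j}.
\]
Lift each basis element to a section $w$ of $\cF$ that agrees with it to high order at its own point, and vanishes to high order at all other complex points of $Y\cup D$. The order needed below depends only on the data \eqref{eq:LT}. Since $X\setminus P_0$ is affine, the lifts exist once $N_0$ is large.

\emph{Cycles.} Through each complex point $q$ of $Y$ draw a path that leaves $q$ in the two directions of steepest descent of $|f|$, stays in $\{|f|<|f(q)|\}$, and has both ends on $P_0$. This is possible because each component of that set contains a zero of $f$. Tensoring with an $M$-basis of solutions gives $n$ cycles.

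For each $p\in D$, $j\ne0$ and $\sigma$, take each of the $r_j$ rays on which $\sigma\ell_j\,u_j^{-r_j}>0$. Follow it a short way from the singular point, and continue along any path in $U$ to $P_0$. Tensor it with $m_j$ rational solutions asymptotic to \eqref{eq:formalsol} near the ray.

Altogether we have $\dim Q=\dim\cH$ rapid decay cycles relative to $P_0$, defined over $M$. Let $\Pi(N)$ be the pairing of their wedge product with $\theta_N$. By Lemma \ref{lem:recursion}(1), $\vartheta\,\Pi(N)\approx\det\mathsf P_N$, where $\mathsf P_N$ is the matrix of integrals of the forms $f^Nw$. Its rows are indexed by the cycles.

\emph{Rows at $Y$.} Divide the rows of $q$ by
\[
f(q)^N\bigl(-2\pi/(N(\log f)''(q))\bigr)^{1/2}.
\]
By Laplace's method, each entry tends to the value at $q$ of the solution on $\pm w/dx$. The limit is zero outside the columns of $q$. On those columns it is the matrix that enters the definition of $[E]_p$.

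\emph{Rows at $D$.} Fix $(p,j,\sigma)$, drop these indices, and put $z=eN$. Then $f^N$ is $u^{-z}$ times the $N$th power of a constant. Let $u_l$ be the root of $B=z$ near the $l$th ray. Multiply the rows of this ray on the left by the inverse of
\begin{equation}\label{eq:rowfactor}
(2\pi/rz)^{1/2}\exp(\phi(u_l))\,f(u_l)^N\,C\,u_l^A .
\end{equation}
The part of the path away from the singular point contributes at most exponentially in $N$, and is negligible by \eqref{eq:size}.

On the ray, the solutions evaluated on the columns with index $a$ in this block give
\[
\exp(\phi)\,\bigl(Cu^{A-a}+O(|u|^{q'})\bigr)\,du/u,
\]
with $q'$ as large as we please. On all other columns they give $\exp(\phi)\,O(|u|^{q'})\,du/u$. The matrix $u_l^{-A}$ grows at most like a fixed power of $N$. So, by Lemma \ref{lem:laplace}, the normalized entries are $u_l^{-a}(1+o(1))$, as $m\times m$ matrices, in the first case, and $o(1)$ in the second.

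\emph{The determinant.} Divide the columns with index $a$ by $z^{a/r}$. The normalized matrix then converges to a block diagonal matrix, which is invertible by Lemma \ref{lem:roots}. In particular the cycles form an $M$-basis of the homology.

The block $(p,j,\sigma)$ contributes to $\det\mathsf P_N$ the product over $l$ of the determinants of \eqref{eq:rowfactor}, times $\det(u_l^{-a})^m$. By Lemma \ref{lem:roots} and $z=eN$, this contribution is
\begin{multline*}
\approx\bigl(N^N\exp(-N)\bigr)^{em}\Bigl((2\pi)^{r/2}\,e^{1/2}\,i^{\lfloor(r-1)/2\rfloor}\,\ell^{-(r+1)/2}\Bigr)^m\\
\times\exp(m\Phi)\,\bigl((-1)^{r-1}\ell/e\bigr)^{\tr A}\,(\det C)^r .
\end{multline*}
By \eqref{eq:chiL}, the product over $\sigma$ of the second line is $\chi_{L_j}(-u_j\phi_j'/e_j)$.

On the other hand, Lemma \ref{lem:recursion}(2) gives $\Pi(N)=\Pi_0\,\kappa^NG(N)$ for a constant $\Pi_0$. The numerator of $G$ has $n'$ more gamma factors than the denominator, where $n'$ is the sum of $em$ over all blocks $(p,j,\sigma)$. By Stirling's formula,
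\[
G(N)\approx\bigl(\sqrt{2\pi}\,N^N\exp(-N)\bigr)^{n'}.
\]
Comparing the two expressions for $\Pi(N)$ determines $\Pi_0$ up to sign. With
\[
\Upsilon=\prod_{p\in Y}\delta(k_p)\prod_{q\in Y(\C)}\bigl(-2\pi/(\log f)''(q)\bigr)^{1/2},
\]
the class of $\Pi_0$ is $\Upsilon^n\prod_{p\in Y}[E]_p$ times the factors with $j\ne0$ in \eqref{eq:eta}, for all $p\in D$.

Finally $\per(U,P_0;E)\sim\Pi(N)$. Here $\kappa\in k^\times$, and $G(N)\sim\prod_\alpha\Gamma(1-\alpha)^{-1}$ because the regular exponents form a Galois stable multiset. The points of $P_\infty\setminus D$ contribute $\Gamma(1)=1$.
\end{proof}

\subsection{Proof of the product formula}
\begin{proof}[Proof of Theorem \ref{thm:B}]
Lemma \ref{lem:exc} compares $\per(U,P_0;E)$ with $\per(V,E)$. The divisor of $\nu_0$ on $V$ is $Y-P_0-(P_\infty\setminus D)$. So Proposition \ref{prop:asym} and \eqref{eq:epseta} give
\[
\per(V,E)\sim\Upsilon_1^n\prod_{p\in X}\varepsilon_p(E,\nu_0),
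\]
where $\Upsilon_1$ depends only on $X$, $D$ and $f$.

To find $\Upsilon_1$, take $E=\mathcal O$. Then $\varepsilon_p\sim(2\pi i)^{\deg p}\delta(k_p)$ for $p\in D$, and $\varepsilon_p\sim1$ otherwise. By Lemma \ref{lem:exc}, $\Upsilon_1\sim\per(X,\mathcal O)\sim(2\pi i)^{g-1}$. This proves the theorem for $\nu_0$.

Any other form is $z\nu_0$ with $z\in k(X)^\times$. By \eqref{eq:nu}, and by Lemma \ref{lem:rec} applied to $\det E$, the product of the local factors is unchanged.
\end{proof}

\begin{example}
Take $k=M=\Q$ and the Airy equation $y''=zy$ on $\A^1$, with the rational solutions $\int\exp(w^3/3-zw)\,dw$. At infinity put $1/z=t=u^2$. The rational solution $2\pi i\operatorname{Ai}(z)$ is asymptotic to $i\sqrt\pi\,u^{1/2}\exp(-\tfrac23u^{-3})$. So $e=2$, $r=3$ and $\ell=2$.

For $\nu=dz/z$ we have $c=(-u)^{-3}$ and $\chi_L(c)=(i\sqrt\pi)^3$, and \eqref{eq:special} gives $\varepsilon_\infty\sim\pi^4$. The Wronskian is $\pm2\pi i$, so $\varepsilon_0\sim(2\pi i)^{-1}$. Theorem \ref{thm:B} yields
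\[
\per(\A^1,E)\sim(2\pi i)^{-3}\pi^4\sim2\pi i .
\]
Directly, the homology is spanned by a cycle made of three rays, and its period is $3\cdot2\pi i\int_0^\infty\operatorname{Ai}(z)\,dz=2\pi i$.
\end{example}

\begin{thebibliography}{BBE}
\bibitem[An]{An} G. Anderson, \emph{Local factorization of determinants of twisted DR cohomology groups}, Compositio Math. 83 (1992).
\bibitem[Be]{Be} A. Beilinson, \emph{$\varepsilon$-factors for the period determinants of curves}, Motives and algebraic cycles, Fields Inst. Commun. 56 (2009); arXiv:0903.2674.
\bibitem[BBE]{BBE} A. Beilinson, S. Bloch, H. Esnault, \emph{$\varepsilon$-factors for Gauss--Manin determinants}, Mosc. Math. J. 2 (2002).
\bibitem[BE]{BE} S. Bloch, H. Esnault, \emph{Homology for irregular connections}, J. Th\'eor. Nombres Bordeaux 16 (2004); arXiv:math/0005137.
\bibitem[Br]{Br} C. Bremer, \emph{Epsilon factors for meromorphic connections and Gauss sums}, arXiv:1010.2272.
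\bibitem[BF]{BF} C. Bushnell, A. Fr\"ohlich, \emph{Non-abelian congruence Gauss sums and $p$-adic simple algebras}, Proc. London Math. Soc. 50 (1985).
\bibitem[BH1]{BH1} C. Bushnell, G. Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Springer, 2006.
\bibitem[BH2]{BH2} C. Bushnell, G. Henniart, \emph{The essentially tame local Langlands correspondence, I}, J. Amer. Math. Soc. 18 (2005).
\bibitem[De]{De} P. Deligne, \emph{Le symbole mod\'er\'e}, Publ. Math. IH\'ES 73 (1991).
\bibitem[Hi]{Hi} M. Hien, \emph{Periods for flat algebraic connections}, Invent. Math. 178 (2009).
\bibitem[Ho]{Ho} R. Howe, \emph{Tamely ramified supercuspidal representations of $\GL_n$}, Pacific J. Math. 73 (1977).
\bibitem[Ka1]{Ka1} T. Kaletha, \emph{Epipelagic $L$-packets and rectifying characters}, Invent. Math. 202 (2015).
\bibitem[Ka2]{Ka2} T. Kaletha, \emph{Regular supercuspidal representations}, J. Amer. Math. Soc. 32 (2019).
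\bibitem[La]{La} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).
\bibitem[Le]{Le} A. Levelt, \emph{Jordan decomposition for a class of singular differential operators}, Ark. Mat. 13 (1975).
\bibitem[LS]{LS} F. Loeser, C. Sabbah, \emph{\'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. 66 (1991).
\bibitem[Ma]{Ma} B. Malgrange, \emph{\'Equations diff\'erentielles \`a coefficients polynomiaux}, Birkh\"auser, 1991.
\bibitem[ST]{ST} T. Saito, T. Terasoma, \emph{Determinant of period integrals}, J. Amer. Math. Soc. 10 (1997).
\bibitem[Ta]{Ta} K.-F. Tam, \emph{Admissible embedding of $L$-groups and essentially tame local Langlands correspondence}, arXiv:1111.4732.
\bibitem[Te]{Te} T. Terasoma, \emph{Confluent hypergeometric functions and wild ramification}, J. Algebra 185 (1996).
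\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964).
\end{thebibliography}
\end{document}
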